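\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RP}{\mathbb{R}P}
\newcommand{\cP}{\mathcal{P}}

\title{A Characterization of Intrinsically Linked Graphs in Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a structural characterization of all graphs that are intrinsically linked in $\RP^3$. In particular, an internally 4-connected graph is intrinsically linked in $\RP^3$ exactly when it has a Petersen-family minor and is not projective planar. We show that exactly 289 minor-minimal intrinsically linked graphs fail to be internally 4-connected, and that all the others have at most 24 edges. Thus the largest number of edges in a minor-minimal graph is 30, and it is 24 among those that are 3-connected.
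\end{abstract}

\section{Introduction}

Identifying antipodal boundary points of a closed 3-ball produces $\RP^3$, and turns the equatorial disc into a copy of $\RP^2$. Since $H_1(\RP^3)$ has order two, a closed curve is either \textit{0-homologous} or \textit{1-homologous}. Each class has an \textit{unknot}: the boundary of a disc in the first, and a projective line in the second. We use the notion of linking introduced by Bustamante et al.\ \cite{bff}.

\begin{defn}
A two-component link in $\RP^3$ is an \textit{unlink} if its components are unknots and some ball contains one of them and misses the other. A graph is \textit{intrinsically linked in $\RP^3$} if each of its embeddings has two disjoint cycles that do not form an unlink.
\end{defn}

By theorems of Conway and Gordon \cite{cg}, Sachs \cite{sachs}, and Robertson, Seymour, and Thomas \cite{rst}, the graphs that are intrinsically linked in $\mathbb{R}^3$ are those with a minor among the seven Petersen-family graphs. We call all other graphs \textit{flat}. Flapan et al.\ \cite{fhlm} obtained the same answer in every 3-manifold when unlinks are required to bound disjoint discs. With the definition above the answer changes. The six Petersen-family graphs other than $K_{4,4}-e$ embed in $\RP^2$, and so have linkless embeddings in $\RP^3$. Let $\cP$ denote the set of these six graphs.

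The main theorem of \cite{bff} describes the minor-minimal intrinsically linked graphs in $\RP^3$ of connectivity at most 2. That paper also gives 3-connected examples, including $K_{4,4}-e$, the two graphs $K_7-2e$, and 13 graphs glued together along three vertices. Foisy et al.\ \cite{ipl} found further examples and showed that none has 16 edges. Duong et al.\ \cite{duong} solved the corresponding problem for signed graphs, in which the homology class of every cycle is prescribed in advance. We treat arbitrary graphs with no homology prescribed.

A few terms are needed to state the results. Suppose that $G=A\cup B$, where $A$ and $B$ share a set $X$ of $k\le 3$ vertices and $A$ has no edge with both ends in $X$. We allow $A$ to be empty. Call $B$ a \textit{flat side} if it is flat after $X$ is made a clique, and some component of $B-X$ is adjacent to all of $X$. To \textit{remove} $B$ is to replace it by a new vertex adjacent to $X$ if $k=3$, by an edge if $k=2$, and by nothing if $k\le1$. The result is a minor of $G$, and $B$ is \textit{removable} if this minor is proper.

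A 3-connected graph is \textit{quasi-4-connected} if, whenever it is the union of two subgraphs sharing three vertices, one of them has at most four vertices. It is \textit{internally 4-connected} if in addition no vertex of degree three lies in a triangle. For graphs that are not flat, this agrees with the usual definition.

\begin{thm}\label{thm:structure}
The following are equivalent for every graph $G$.
\begin{enumerate}
\item $G$ is not intrinsically linked in $\RP^3$.
\item $G$ has an embedding in $\RP^3$ in which all linking numbers are even integers.
\item Removing flat sides for as long as possible, in any order, turns $G$ into a projective planar graph, possibly empty.
\end{enumerate}
A quasi-4-connected graph is intrinsically linked in $\RP^3$ if and only if it is neither flat nor projective planar.
\end{thm}

For $0\le k\le 3$, a \textit{Petersen $k$-sum} is formed from two graphs in $\cP$ by identifying a $k$-clique of one with a $k$-clique of the other and deleting the edges of the clique. When $k=3$, we exclude the triangle on which a $\triangle-Y$ exchange gives $K_{4,4}-e$.

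\begin{thm}\label{thm:sums}
A graph that is not internally 4-connected is minor-minimal intrinsically linked in $\RP^3$ if and only if it is a Petersen $k$-sum. For $k=0,1,2,3$ there are $21$, $91$, $156$, $21$ such graphs, and they have $30$, $30$, $28$, $24$ edges, respectively.
\end{thm}

For $k\le2$ the construction is that of \cite{bff}, although the count for $k=2$ has to be corrected (Remark \ref{rem:count}). The 13 glued graphs mentioned above are Petersen 3-sums.

\begin{thm}\label{thm:bound}
An internally 4-connected graph that is minor-minimal intrinsically linked in $\RP^3$ has at most 24 edges.
\end{thm}

Together, the theorems give a complete finite set of forbidden minors. A graph is intrinsically linked in $\RP^3$ if and only if it has as a minor either one of the 289 Petersen sums, or an internally 4-connected graph with at most 24 edges that is neither flat nor projective planar. We do not list the minimal graphs of the second kind individually.

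\section{Definitions and Notation}

Graphs are finite and simple, and embeddings are piecewise linear. A vertex of degree three is \textit{cubic}. We write $N(t)$ for the set of neighbors of $t$, and $N[t]=N(t)\cup\{t\}$. A \textit{model} of a minor consists of disjoint connected \textit{branch sets}, one for each of its vertices, with an edge between the branch sets of any two adjacent vertices. In a connected graph, any model extends to one that covers all vertices.

To \textit{split} a vertex is to replace it by two \textit{halves} joined by a \textit{new edge}, giving each old edge at the vertex to one half and at least two old edges to each half. Splitting preserves 3-connectivity. For a set $Z$ of three vertices of $H$, let $H_Z$ be obtained by deleting the edges inside $Z$ and adding a vertex adjacent to $Z$. Call $Z$ \textit{local} if $Z\subseteq N[t]$ for some cubic vertex $t$ of $H$.

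A \textit{$k$-separation} of $G$ is a pair $(A,B)$ of edge-disjoint subgraphs, its \textit{sides}, with union $G$ and sharing a set $X$ of $k$ vertices. Vertices outside $X$ are \textit{interior}. Let $A^+$ be $A$ with a new vertex adjacent to $X$, and let $\overline A$ be $A$ with $X$ made a clique. In an internally 4-connected graph, every $k$-separation with $k\le 3$ has a side with at most three edges.

An embedding is \textit{trivial} if all of its cycles are unknots and all of its two-component links are unlinks. By \cite{rst}, flat graphs have trivial embeddings in $S^3$, and flatness is preserved by $\triangle-Y$ and $Y-\triangle$ exchanges. Thus, for $k\le3$, $A^+$ is flat if and only if $\overline A$ is. A graph is flat if deleting some vertex makes it planar. Every embedding in $\RP^2\subset\RP^3$ is trivial, since of any two disjoint cycles in $\RP^2$, one bounds a disc missing the other.

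The linking number of disjoint cycles $C,D$ in $\RP^3$ is half the intersection number of $D$ with a 2-chain bounded by $2C$. It vanishes for unlinks, and it fails to be an integer exactly when both cycles are 1-homologous.

\begin{defn}
An embedding of $G$ in $\RP^3$ is \textit{even} if all of its linking numbers are even integers. The \textit{pattern} of an embedding is the induced map $H_1(G)\to\mathbb{Z}/2\mathbb{Z}$. A pattern is \textit{admissible} if it comes from an even embedding, and $s(G)$ is the number of admissible patterns.
\end{defn}

An admissible pattern has no two disjoint 1-homologous cycles, and it restricts to an admissible pattern on any minor. If $s(G)=0$, then $G$ is intrinsically linked in $\RP^3$.

\begin{lem}\label{lem:glue}
Let $(A,B)$ be a $k$-separation of $G$ with $k\le3$ and $B^+$ flat. If $A^+$ has a trivial embedding in $S^3$ or in $\RP^3$, then $G$ has one in the same manifold.

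If $G'$ is obtained from $G$ by removing a flat side, then $s(G')\le s(G)$, and $G'$ is flat if and only if $G$ is.
\end{lem}

\begin{proof}
Take an embedding of $A^+$ and a trivial embedding of $B^+$ in $S^3$. Delete small balls around the two new vertices, and glue the boundary spheres so that corresponding edges meet. Contracting the $k$ edges that cross the sphere gives an embedding of $G$.

Since $k\le3$, at most one of two disjoint cycles crosses the sphere, and it does so twice. Each knot or link is therefore a connected sum or split union of one from $A^+$ with a trivial one from $B^+$. Hence the new embedding is trivial, or even, whenever that of $A^+$ is.

If $B$ is a flat side, then $A^+$ is a minor of $G$, and the new pattern restricts to the old one. Also, $A^+$ differs from $G'$ at most by subdividing an edge or adding a vertex of degree at most one. The remaining claims follow.
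\end{proof}

\section{Linked Graphs with High Connectivity}

The first lemma extends an argument of \cite{bff}, where $G$ is a Petersen-family graph and $B$ is obtained by deleting a vertex.

\begin{lem}\label{lem:ball}
Suppose that $G$ is not flat and that an admissible pattern $\sigma$ vanishes on a subgraph $B$. Then $G$ has two disjoint cycles, neither of which lies in $B$.
\end{lem}

\begin{proof}
Suppose not. Lift the pairs of disjoint cycles of a Petersen-family minor to $G$, and let $\lambda$ be the sum of their linking numbers. For every embedding of $G$ in $S^3$, $\lambda$ is odd \cite{cg,sachs}. It follows that a crossing change between any two edges alters an even number of terms, each by one. Embeddings in $\RP^3$ with the same pattern are homotopic, so they differ by isotopy and crossing changes. Hence $\lambda$ is even for every embedding with pattern $\sigma$.

Choose such an embedding with $B$ in the interior of a ball $U$. Regard $U$ as a subset of $S^3$, and re-embed the part of $G$ outside $U$ in $S^3\setminus U$. Of any two disjoint cycles, one lies in $B$ and bounds a Seifert surface in $U$. So no linking number changes, and $\lambda$ is odd, a contradiction.
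\end{proof}

We use the following form of Slilaty's theorem \cite{slilaty} on signed graphs, which goes back to Lov\'asz and Gerards. See also \cite[Theorem 1.2]{cp}.

\begin{thm}[Slilaty]\label{thm:slilaty}
Let $G$ be connected with at least six vertices, and let $\sigma$ be a pattern with no two disjoint 1-homologous cycles. Then one of the following holds.
\begin{enumerate}
\item $\sigma$ is the pattern of an embedding in $\RP^2$.
\item $\sigma$ vanishes on $G-v$ for some vertex $v$.
\item For $k=1$, $2$, or $3$, there is a $k$-separation $(A,B)$ such that $\sigma$ vanishes on $B$ and $B$ has at least $2$, $3$, or $5$ vertices, respectively.
\end{enumerate}
\end{thm}

An embedding of a 3-connected graph in $\RP^2$ is \textit{polyhedral} if each non-contractible closed curve meets the graph at least three times. Its faces are then bounded by induced non-separating cycles, and two non-adjacent vertices lie on at most one common face \cite[Section 5.5]{mt}. We identify embeddings that have the same facial cycles. The next statement concerns patterns, and so is close to the signed results of \cite{duong}; we prove it directly.

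\begin{prop}\label{prop:high}
Let $G$ be quasi-4-connected and not flat. Its embeddings in $\RP^2$ are polyhedral, and they correspond bijectively to its admissible patterns.
\end{prop}

\begin{proof}
Apply Theorem \ref{thm:slilaty} to an admissible pattern. Lemma \ref{lem:ball} excludes the second outcome. In the third, $A$ has at most one interior vertex, so each cycle not in $B$ contains at least two vertices of $V(A\cap B)$. Any two such cycles meet, again contradicting Lemma \ref{lem:ball}. Thus the pattern comes from $\RP^2$. Conversely, embeddings in $\RP^2$ are even.

Suppose that a non-contractible curve meets an embedding at most twice. We may take it to be simple and to meet only vertices. Cutting along it shows that $G$ is a minor of a graph drawn in the plane with at most one crossing. Such a graph becomes planar when a vertex is deleted, so $G$ would be flat.

Finally, a 0-homologous induced non-separating cycle bounds a face, since otherwise all of $G$ would lie in the disc that it bounds. So the pattern determines the facial cycles.
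\end{proof}

This proves the last sentence of Theorem \ref{thm:structure}. The Petersen-family graphs are internally 4-connected and $K_{4,4}-e$ is not projective planar \cite{ghw}, so in particular $s(K_{4,4}-e)=0$.

Adding edges preserves quasi-4-connectivity. We need two more operations that do so.

\begin{lem}\label{lem:conn}
Let $H$ be internally 4-connected and not flat. The following operations give quasi-4-connected graphs.
\begin{enumerate}
\item Adding a vertex adjacent to a triple $Z$ that is not local.
\item Splitting one vertex, or splitting two vertices $u,v$, unless there is a triangle $uvw$ such that a half of $u$ has just the old edges $uv,uw$ and a half of $v$ has just $uv,vw$.
\end{enumerate}
\end{lem}

\begin{proof}
The new graph is 3-connected. Suppose it has a 3-separation with at least two interior vertices on each side.

In the first case, the new vertex is interior to a side, as $H$ is 3-connected. This side has only one other interior vertex $t$. Then $t$ is cubic in $H$ and $Z\subseteq N[t]$.

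In the second case, contracting the new edges shows that one side has at most three old edges. Each of its interior vertices meets at least two of them, and at least three if it was not split. So two interior vertices are halves that have two old edges each and share one. They come from adjacent vertices $u,v$, and there is no third interior vertex. The other halves of $u$ and $v$ lie in the cut, so the two remaining old edges end at the third vertex $w$ of the cut.
\end{proof}

\section{The Petersen Family}

Label $K_6$ by $1,\dots,6$. Successive $\triangle-Y$ exchanges on $123$, $145$, $246$, $356$ give $P_7$, $P_8$, $P_9$ and the Petersen graph $P_{10}$. Let $y$ and $z$ be the vertices created from $123$ and $145$. The remaining member of $\cP$ is $K_{3,3,1}$, with parts $\{a_1,a_2,a_3\}$, $\{b_1,b_2,b_3\}$, $\{c\}$. In each of these six graphs, two vertices have at most one common cubic neighbor.

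The embeddings of $K_6$ in $\RP^2$ are the 12 labelings of the six-vertex triangulation. Each is determined by the pentagon surrounding vertex 1, and a triangle is a face exactly when the complementary triangle is not. Embeddings of $P_7,\dots,P_{10}$ correspond to those of $K_6$ in which the exchanged triangles are faces. For $P_8$, the pentagon contains $23$ and $45$, and is determined by which one of $24,25,34,35$ it contains. Passing to $P_9$ excludes $35$, and passing to $P_{10}$ also excludes $24$. Hence
\begin{equation}\label{eq:counts}
s(P_8)=4,\qquad s(P_9)=3,\qquad s(P_{10})=2.
\end{equation}

An embedding of $K_{3,3,1}$ is determined by the Hamiltonian cycle of $K_{3,3}$ surrounding $c$. Indeed, the triangles through $c$ generate $H_1$, and they are 0-homologous exactly when they are faces. A path with two edges lies in two Hamiltonian cycles of $K_{3,3}$, and likewise of $K_5$. Since all triangles of $P_7,P_8,P_9$ come from $K_6$, we obtain the following fact.
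\begin{quote}
(T) Two triangles with a common edge in a graph of $\cP$ are both faces in at most two of its embeddings.
\end{quote}

\begin{lem}\label{lem:odd}
Give $P\in\cP$ an admissible pattern. If $X$ has at most two vertices, or $X=N[t]$ for a cubic vertex $t$, then $P-X$ contains a 1-homologous cycle.
\end{lem}

\begin{proof}
The pattern comes from a polyhedral embedding. If all cycles of $P-X$ are contractible, then some non-contractible simple closed curve meets $P$ only in $X$. This is impossible when $|X|\le2$. If $X=N[t]$, first make a $Y-\triangle$ exchange at $t$ within the surface. The result is a polyhedral embedding of a graph in $\cP$, with a facial triangle on $N(t)$. A non-contractible curve meeting this graph only in $N(t)$ could be shortened through that face to one meeting it at most twice.
\end{proof}

\begin{lem}\label{lem:inject}
If $H$ is connected, then an admissible pattern of $H$ is determined by its restriction to any fixed minor that is not flat.
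\end{lem}

\begin{proof}
We may assume that the minor is some $P\in\cP$. Extend its model to cover $H$, and contract spanning trees of the branch sets, keeping loops and parallel edges. It suffices to determine the pattern on $P+e$ for each extra edge $e$. If $e$ is a loop or is parallel to an edge of $P$, the resulting cycle of length at most two is 0-homologous by Lemma \ref{lem:odd}. Otherwise, by Proposition \ref{prop:high}, the pattern comes from an embedding of $P+e$ in $\RP^2$. The embedding of $P$ is already determined, and $e$ lies in the only face containing both of its ends.
\end{proof}

The next two lemmas let us exchange one Petersen-family minor for another.

\begin{lem}\label{lem:add}
Let $p,q$ be non-adjacent vertices of $P\in\cP$. If they have a common cubic neighbor $t$, with third neighbor $t'$, then $(P+pq)/tt'\in\cP$. Otherwise, $P+pq-f\in\cP$ for some edge $f$ disjoint from $pq$.
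\end{lem}

\begin{proof}
The first operation is a $Y-\triangle$ exchange. Up to symmetry, the pairs with no common cubic neighbor are $a_1,a_2$ in $K_{3,3,1}$ and $y,4$ in $P_7$, $P_8$ and $P_9$. Adding $y4$ to $P_7$ and deleting $56$ gives $K_{3,3,1}$, with parts $\{1,2,3\}$, $\{y,5,6\}$, $\{4\}$. This settles $P_7$ and, read backwards, $K_{3,3,1}$. The exchanges on $145$ and $246$ involve neither edge, so $f=56$ also works for $P_8$ and $P_9$.
\end{proof}

\begin{lem}\label{lem:split}
Let $P'$ be obtained by splitting a vertex of $P\in\cP$, with new edge $e$. Then one of the following holds.
\begin{enumerate}
\item Deleting some edge of $P'$ gives a Petersen-family graph.
\item Contracting some edge disjoint from $e$ gives a Petersen-family graph, and $s(P')\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:conn} and Proposition \ref{prop:high}, $s(P')$ counts embeddings in $\RP^2$.

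\noindent\textbf{Case 1:} A half of the split vertex $v$ has just two old edges, $vp$ and $vq$.

Put $Z=\{v,p,q\}$. If $pq$ is an edge, then $P'-pq=P_Z$ is a $\triangle-Y$ exchange of $P$. If $p,q$ are non-adjacent with no common cubic neighbor, take $f$ from Lemma \ref{lem:add}. Then $P'-f=(P+pq-f)_Z$ is a Petersen-family graph.

Otherwise, let $Q=(P+pq)/tt'$ as in Lemma \ref{lem:add}. Here $t\ne v$ because $v$ is not cubic, and $t'\ne v$ because $t$ is in no triangle. So $tt'$ is disjoint from $e$, and $P'/tt'=Q_Z$ is a Petersen-family graph. An embedding of $P'$ corresponds to an embedding of $P$ with the path $pvq$ on a face. The path $ptq$ is also on a face, necessarily the same one. We thus obtain an embedding of $Q$ with faces $vpq$ and $t'pq$, and (T) gives $s(P')\le2$.

\noindent\textbf{Case 2:} Both halves have at least three old edges.

Then $P=K_{3,3,1}$ and $c$ is split. Either $P'=K_{4,4}$, and the first conclusion holds, or we may assume that one half receives $a_1,b_1,a_2$. In the latter case $P'/a_3b_1\cong K_{3,3,1}$. The cycle surrounding $c$ must contain the path $a_1b_1a_2$, so $s(P')\le2$.
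\end{proof}

\section{Linked Graphs with Low Connectivity}

We first show that a Petersen-family minor can be made to contain a prescribed small clique. This is a roundedness property in the spirit of Seymour \cite{seymour}.

\begin{lem}\label{lem:root}
Let $k\le3$, and let $H$ be a $k$-connected graph that is not flat and has no $K_{4,4}-e$ minor. For each $k$-clique $X$ of $H$, there is a model of some $P\in\cP$ in which the vertices of $X$ lie in the branch sets of a $k$-clique of $P$, one in each.
\end{lem}

\begin{proof}
This is clear for $k\le1$. For $k=2$ or $3$, take a counterexample with the fewest vertices. We claim that $H/f$ is flat whenever $f$ has an end outside $X$.

Suppose not. By minimality $H/f$ is not $k$-connected, so both ends of $f$ lie in a cut $Y$ of size $k$. Take a $k$-separation $(C,D)$ along $Y$, with $X\subseteq V(C)$ and interior vertices on both sides. The graphs $\overline C$ and $\overline D$ are $k$-connected and smaller than $H$. They are minors of $H$, since $Y$ already spans the edge $f$ and a component on the other side can be contracted onto the remaining vertex of $Y$, if there is one. By Lemma \ref{lem:glue}, one of them is not flat. If this is $\overline C$, apply the lemma to $\overline C$ and $X$. If it is $\overline D$, apply the lemma to $\overline D$ and $Y$, and extend the branch sets along $k$ disjoint paths from $Y$ to $X$ in $C$. Both cases give the required model, which proves the claim.

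Consequently, in every model of a Petersen-family graph, each branch set is a single vertex or a subset of $X$. Choose a model of some $P\in\cP$ that covers $H$ and has as many branch sets as possible. Choose an edge of $H$ to represent each edge of $P$.

Suppose that a branch set $W\subseteq X$ has more than one vertex. If some $x\in W$ has at most one chosen edge leaving $X$, move $x$ to the branch set at the other end of this edge. If it has none, use any neighbor of $x$ outside $X$. As $X$ is a clique, we still have a model, contrary to the claim. So every vertex of $W$ meets at least two chosen edges. For $x\in W$, contracting $W\setminus\{x\}$ now exhibits a split of $P$. The first outcome of Lemma \ref{lem:split} gives a model with more branch sets. The second contradicts the claim, since at most one vertex of $X$ is outside $W$.

Thus $P$ is a spanning subgraph of $H$. Choose it with as many edges inside $X$ as possible. If an edge $pq$ inside $X$ is missing from $P$, then Lemma \ref{lem:add} contradicts either the claim or this choice. So $X$ is a clique of $P$.
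\end{proof}

\begin{prop}\label{prop:sum}
Every Petersen sum $G$ has $s(G)=0$ and is minor-minimal intrinsically linked in $\RP^3$.
\end{prop}

\begin{proof}
Let $(A,B)$ be the defining $k$-separation, along $X$. If $k\le2$, then $\overline A$ and $\overline B$ are minors of $G$ and belong to $\cP$. If $k=3$, the same is true of $A^+$ and $B^+$. By Lemma \ref{lem:odd}, an admissible pattern would give 1-homologous cycles in both $A-X$ and $B-X$. Hence $s(G)=0$.

Deleting or contracting an edge of $B$ makes $B^+$ flat. Since $A^+$ is projective planar, Lemma \ref{lem:glue} gives a trivial embedding of the resulting minor. The same applies to edges of $A$.
\end{proof}

\begin{prop}\label{prop:low}
Suppose that $G$ is not flat, is not internally 4-connected, and has no removable flat side. Then $K_{4,4}-e$ or a Petersen sum is a minor of $G$. In particular, $s(G)=0$.
\end{prop}

\begin{proof}
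If a cubic vertex $t$ were in a triangle, the subgraph induced by $N[t]$ would be a removable flat side. So $G$ is not quasi-4-connected. Let $k\le3$ be its connectivity. Take a $k$-separation $(A,B)$ along $X$ with at least one interior vertex on each side, and at least two if $k=3$. Each component of $G-X$ is adjacent to all of $X$. Therefore $\overline A$ and $\overline B$ are not flat, and both are $k$-connected.

Assume that $G$ has no $K_{4,4}-e$ minor. Then neither has $\overline A$. For $k\le2$ this holds because $\overline A$ is a minor of $G$. For $k=3$, a model of a triangle-free graph does not need all three edges inside $X$, and $\overline A$ minus one of them is a minor of $A^+$, hence of $G$. The same holds for $\overline B$.

Apply Lemma \ref{lem:root} to both sides and combine the models. This gives a Petersen sum as a minor, unless the excluded triangle is used. In that case, contracting the interior of the other summand would give $K_{4,4}-e$.
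\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Clearly (1) implies (2). Assume (2), and remove flat sides until none is removable. The resulting minor $G'$ has $s(G')>0$. If $G'$ is not empty, then it is not flat, for otherwise all of $G'$ would be a removable side. It is then internally 4-connected by Proposition \ref{prop:low}, and projective planar by Proposition \ref{prop:high}. Finally, (3) gives a trivial embedding of $G$ by repeated use of Lemma \ref{lem:glue}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sums}]
A minor-minimal intrinsically linked graph $G$ has $s(G)=0$ by Theorem \ref{thm:structure}, so it has no removable flat side by Lemma \ref{lem:glue}. Propositions \ref{prop:sum} and \ref{prop:low} now give the classification.

To count the sums, we check that a sum determines its cut $X$. For $k\le2$, this follows because the summands are 3-connected. For $k=3$, both $A-X$ and $B-X$ are cycles, and each vertex of $X$ has at least two neighbors on each. Let $Y\neq X$ be a set of three vertices. If $Y$ meets both cycles, we may assume it meets $B-X$ once. Contracting the rest of that cycle in $G-Y$ gives $A^+$ minus two vertices, which is connected. If $Y$ is a cut missing $B-X$, then it is also a cut of $A^+$, so it cuts off a single cubic vertex of $A$. Thus $X$ is the only cut of size three with at least two interior vertices on each side.

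Table \ref{tbl:classes} lists the classes of allowed cliques under automorphisms. Call a clique \textit{asymmetric} if some permutation of it does not extend to an automorphism. Each asymmetric triangle in the table admits one transposition. So two asymmetric cliques can be glued in two ways, and any other pair in one way. With $m$ classes, of which $r$ are asymmetric, we get $\binom{m+1}{2}+\binom{r+1}{2}$ sums. For $k=0,1,2,3$ we have $(m,r)=(6,0)$, $(13,0)$, $(15,8)$, $(5,3)$, giving $21$, $91$, $156$, $21$.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\hline
Graph & Vertices & Edges & Allowed triangles\\
\hline
$K_6$ & 1 & 1 (0) & 1 (0)\\
$K_{3,3,1}$ & 2 & 2 (1) & 1 (1)\\
$P_7$ & 3 & 3 (2) & 1 (1)\\
$P_8$ & 4 & 5 (4) & 1 (1)\\
$P_9$ & 2 & 3 (1) & 1 (0)\\
$P_{10}$ & 1 & 1 (0) & 0 (0)\\
\hline
\end{tabular}
\caption{Classes of cliques, with the number of asymmetric classes in parentheses.}
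\label{tbl:classes}
\end{table}

\begin{remark}\label{rem:count}
The count of 469 graphs of connectivity 2 in the arXiv version of \cite{bff} includes gluings along non-adjacent pairs. These graphs are intrinsically linked, but they have 29 or 30 edges and are not minor-minimal. For example, if $K_{3,3,1}$ is glued along $\{a_1,a_2\}$, then the edge $ca_3$ can be deleted, because $K_{3,3,1}+a_1a_2-ca_3\cong P_7$.
\end{remark}

\section{Bounding the Number of Edges}

Let $H$ have a polyhedral embedding $\varepsilon$. A split is \textit{conforming} if the old edges of each half are consecutive in the cyclic order at the vertex. It can then be made in the surface, preserving polyhedrality, and is said to be \textit{along} the two faces containing the new edge. An \textit{enlargement} of $H$ with respect to $\varepsilon$ is the result of one of the following operations, in which all splits are conforming except in type 3.
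\begin{enumerate}
\item Join two vertices that lie on no common face.
\item Add two crossing chords of a face.
\item Make a non-conforming split.
\item Split a vertex, and join one half to a vertex with which it shares no face.
\item For an edge $uv$ on faces $C_1,C_2$, split $u$ along $C_1$ and $v$ along $C_2$, and join the two halves that do not meet the old edge $uv$.
\item Split a vertex along a face, and add two crossing chords of that face, one from each half.
\item Split two non-adjacent vertices $u,v$ along the same face, and add two crossing chords of it, each joining a half of $u$ to a half of $v$.
\item Form $H_Z$, where $Z$ spans at most one edge, lies on no face, and does not separate $H$.
\end{enumerate}
Each operation adds at most four edges. The next result follows from \cite[Theorem 2.1]{ht}, whose operations 8 and 9 are combined in our type 8. The idea of applying it repeatedly, to eliminate one embedding at a time, is also from \cite{ht}.

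\begin{thm}[Hegde and Thomas]\label{thm:ht}
Let $H$ be a minor of $G$, where both are internally 4-connected and not flat. If $\varepsilon$ is a polyhedral embedding of $H$ in $\RP^2$ and $G$ is not projective planar, then some enlargement of $H$ with respect to $\varepsilon$ is a minor of $G$.
\end{thm}

\begin{lem}\label{lem:drop}
Let $H$ be internally 4-connected and not flat. If $Z$ is not local, then $s(H_Z)$ is at most the number of embeddings of $H$ in $\RP^2$ with $Z$ on a face. Every enlargement $H'$ of $H$ satisfies $s(H')<s(H)$.
\end{lem}

\begin{proof}
Let $K$ be $H$ with a new vertex adjacent to $Z$. Then $s(H_Z)\le s(K)$ by Lemma \ref{lem:glue}. By Lemma \ref{lem:conn} and Proposition \ref{prop:high}, $s(K)$ counts embeddings of $K$ in $\RP^2$. By Lemma \ref{lem:inject}, these restrict to distinct embeddings of $H$, each with $Z$ on a face. This proves the first claim. It also handles type 8, since a local triple either lies on a face or separates $H$.

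In the other types, $H'$ is quasi-4-connected by Lemma \ref{lem:conn}. The exception in that lemma could arise only in type 5. There the triangle $uvw$ would be one of $C_1,C_2$, and neither split would be along it, contrary to the definition.

No embedding of $H'$ restricts to $\varepsilon$. In type 3 this is immediate. In the other types, once the splits are made in the surface, either an added edge has no available face, or two added edges must cross in their only available face. Proposition \ref{prop:high} and Lemma \ref{lem:inject} now give $s(H')<s(H)$.
\end{proof}

\begin{lem}\label{lem:weight}
Let $G$ be internally 4-connected and minor-minimal intrinsically linked in $\RP^3$. For every minor $H$ of $G$ that is not flat,
\[
|E(G)|\le |E(H)|+4s(H).
\]
\end{lem}

\begin{proof}
Choose $H$ to minimize the right side, then $s(H)$, and then $|V(H)|+|E(H)|$. By Lemma \ref{lem:glue}, $H$ has no removable flat side. If $s(H)>0$, then $H$ is internally 4-connected by Proposition \ref{prop:low}, and it has a polyhedral embedding in $\RP^2$. Theorem \ref{thm:ht} and Lemma \ref{lem:drop} give a minor of $G$, not flat, with at most four more edges and a smaller value of $s$. This contradicts the choice of $H$. Thus $s(H)=0$, and $H=G$ by minimality.
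\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Suppose that $G$ is a counterexample. Then
\begin{equation}\label{eq:large}
|E(H)|+4s(H)\ge25
\end{equation}
for every minor $H$ that is not flat. In particular, neither $K_{4,4}-e$ nor $P_{10}$ is a minor. Let $n\le9$ be the largest number of vertices of a Petersen-family minor of $G$. By Lemma \ref{lem:split} and \eqref{eq:large}, no split of an $n$-vertex member of $\cP$ is a minor of $G$.

\medskip
\noindent\textbf{Step 1:} If $P\in\cP$ has $n$ vertices and $P_Z$ is a minor of $G$, then $Z$ is local.

Choose a counterexample $(P,Z)$ with as many edges inside $Z$ as possible. If there are three, then $P_Z$ is a Petersen-family graph on $n+1$ vertices. If there are two, their common end is not cubic, and $P_Z$ is a split of $P$. So there is at most one.

Suppose that non-adjacent $p,q\in Z$ have no common cubic neighbor. Let $P^*=P+pq-f$ as in Lemma \ref{lem:add}. Then $P^*_Z=P_Z-f$ is a minor of $G$. The vertices $p,q$ are adjacent and not cubic in $P^*$, so $Z$ is not local in $P^*$. This contradicts our choice.

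Thus each pair in $Z$ is adjacent or has a common cubic neighbor, and at most one pair is adjacent. There is no such non-local triple in $K_6$, $K_{3,3,1}$ or $P_7$. In $P_8$, the neighborhoods of the cubic vertices are $\{1,2,3\}$, $\{1,4,5\}$ and $\{y,z,6\}$. So $Z=\{1,2,4\}$ up to symmetry, and $Z$ lies on a face only in the embedding whose pentagon contains $24$.

Write $P_9$ as a hexagon $v_0\dots v_5$ and a triangle $x_0x_1x_2$, together with the edges $v_ix_i$. Indices of $v$ are taken modulo 6, and those of $x$ modulo 3. Up to symmetry, the possible triples are
\[
\{v_0,v_2,v_4\},\quad \{v_0,v_2,x_0\},\quad \{v_2,x_0,x_1\},\quad \{v_0,v_1,x_2\}.
\]
One embedding of $P_9$ has as faces the hexagon and all six cycles $v_iv_{i+1}x_{i+1}x_i$. Each of the other two has the triangle and the cycles
\[
v_iv_{i+1}x_{i+1}x_i,\qquad x_{i-1}v_{i-1}v_iv_{i+1}v_{i+2},
\]
for all $i$ of one fixed parity. Each of the four triples lies on a face in at most one embedding.

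In all cases, Lemma \ref{lem:drop} gives $s(P_Z)\le1$. But $P_Z$ has at most 18 edges and is not flat, being a $\triangle-Y$ exchange of a supergraph of $P$. This contradicts \eqref{eq:large}.

\medskip
Now fix an $n$-vertex minor $P\in\cP$ of $G$. Among the minors $H$ of $G$ having $P$ as a spanning subgraph, choose one minimizing first $s(H)$ and then $|E(H)|$. Put $D=E(H)\setminus E(P)$. From now on, ``local'' refers to $P$.

\medskip
\noindent\textbf{Step 2:} Let $b$ be cubic in $P$, with neighbors $a,p,q$.
\begin{enumerate}
\item[(a)] If $ap\in D$, then $\{b,q,r\}$ is not local for some edge $br\in D$.
\item[(b)] If $br\in D$, then the graph obtained from $P+br$ by adding a vertex adjacent to $a,p,q$ is not a minor of $G$.
\end{enumerate}

Suppose that (a) fails. Then for every $br\in D$, the vertex $q$ is cubic in $P$ and adjacent to $r$ in $P$. In any embedding of $H-ap$ in $\RP^2$, the edge $br$ therefore lies in the face of $P$ containing the path $bqr$. This is not the face containing $abp$. So $ba$ and $bp$ remain consecutive at $b$, and $ap$ can be added alongside them. Hence $s(H-ap)\le s(H)$, contrary to the choice of $H$.

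In (b), let the new vertex take the place of $b$ in $P$. The old vertex $b$ then gives a copy of $P_{\{p,q,r\}}$. This triple is not local, because $p,q$ are non-adjacent in $P$ and $b$ is their only common cubic neighbor. Step 1 applies.

\medskip
\noindent\textbf{Step 3:} $H=G$.

By (a), no cubic vertex of $H$ lies in a triangle, so $H$ is internally 4-connected. If $s(H)>0$, then an enlargement of $H$ is a minor of $G$. It is not of type 1 or 2, by Lemma \ref{lem:drop} and the choice of $H$.

Suppose it is $H_Z$, of type 8. By Step 1, $Z$ is local. Since $Z$ spans at most one edge, it is the neighborhood in $P$ of a cubic vertex $b$. Since $Z$ does not separate $H$, there is an edge $br\in D$. This contradicts (b).

In the remaining types, some split of $H$ is a minor of $G$. Let $a$ be the split vertex. No split of $P$ is a minor of $G$, so one half, $w$, receives at most one edge of $P$. Keep the name $a$ for the other half.

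If $w$ receives no edge of $P$, it receives two edges $ap,aq\in D$. By Step 1, $\{a,p,q\}$ is local, and so is the neighborhood in $P$ of a cubic vertex $b$. Now (a) gives an edge $br\in D$, contradicting (b).

Otherwise, $w$ receives an edge $ab$ of $P$ and an edge $ap\in D$. By Step 1, $\{a,b,p\}$ is local. Hence $b$ is cubic in $P$, with neighbors $a,p$ and a third vertex $q$. Take $r$ from (a). Let $w$ take the place of $b$ in $P$, reaching $q$ through the old vertex $b$. Together with $br$, this gives a copy of $P_{\{b,q,r\}}$, contrary to Step 1. Therefore $s(H)=0$ and $H=G$.

\medskip
We have shown that $P$ spans $G$. No embedding of $P$ in $\RP^2$ extends to $G$. For each one, either an edge of $D$ has no available face, or two edges of $D$ cross in their only available face. Keep at most two such edges for each embedding. With $P$, they form a quasi-4-connected graph that is neither flat nor projective planar, which must be all of $G$. So $|E(G)|\le15+2s(P)$. By \eqref{eq:counts}, this is at most 23 when $n\ge8$. When $n\le7$, we have $|E(G)|\le21$. Both contradict $|E(G)|\ge25$.
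\end{proof}

\section{Another Intrinsically Linked Graph}

The following example shows that the number 24 in Theorem \ref{thm:bound} cannot be lowered below 20.

\begin{prop}
The complement $G$ of an 8-cycle is minor-minimal intrinsically linked in $\RP^3$.
\end{prop}

\begin{proof}
Label the cycle $0,1,\dots,7$. The graph $G$ is 5-connected and has 20 edges. Contracting $04$ and $26$ gives $K_6$. The even and odd vertices form two copies of $K_4$ with a perfect matching between them, and this subgraph is not projective planar \cite{ghw}. So $G$ is intrinsically linked by Theorem \ref{thm:structure}.

The edge classes are represented by $02$, $03$ and $04$. After any of these is contracted, the complement contains a path with two edges and an edge disjoint from it. The contracted graph is therefore a subgraph of the triangulation of $\RP^2$ obtained from $K_6$ by placing a vertex of degree four on an edge.

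The complement of $G-02$ contains a 7-cycle. The complement of a 7-cycle triangulates a M\"obius band with all vertices on the boundary, so $G-02$ is projective planar. Deleting vertex 6 from $G-03$ leaves a subgraph of the cube of the path $0,2,4,5,7,1,3$, which is planar. Deleting vertex 3 from $G-04$ leaves a subgraph of the pentagonal bipyramid with poles 1 and 2. So $G-03$ and $G-04$ are flat.
\end{proof}

\section{Remarks}

By Theorem \ref{thm:structure}, the class of intrinsically linked graphs in $\RP^3$ is the same whether one asks for a link that is not an unlink, a non-split link, or a link with non-zero linking number.

The proof also gives an explicit polynomial-time test. Given a graph that is neither flat nor internally 4-connected, find a separation as in Proposition \ref{prop:low}. Either one side can be removed, or the graph is intrinsically linked. Once an internally 4-connected graph is reached, test it for projective planarity. Both flatness and projective planarity have known finite lists of forbidden minors \cite{rst,archdeacon}, so they can be tested in polynomial time \cite{rs13}.

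What remains is to write out the internally 4-connected minor-minimal graphs. Theorems \ref{thm:structure} and \ref{thm:bound} reduce this to a search through graphs with at most 24 edges, using only the same two tests. We have not carried out that search. The largest number of edges among these graphs lies between 20 and 24, and we do not know its exact value.

\end{document}
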